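\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Dissipative outer billiards about arbitrary polygons]
{Dissipative outer billiards about arbitrary polygons: bifurcations and the size of the attractor}
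\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Del Magno, Gaiv\~ao and Gutkin showed that the dissipative outer billiards about triangles and parallelograms are asymptotically periodic for every contraction rate $\la$, and found all their bifurcations. We study arbitrary convex polygons. For a class of periodic orbits that includes all those of the triangle and the square, we prove that each type of orbit has a single threshold in $\la$. As $\la\to1$, the attractor of every polygon has diameter of order $(1-\la)^{-1/2}$ and contains at least $c(1-\la)^{-1/2}$ periodic orbits. We find its limit shape, with the exact constant, for regular polygons and for almost every polygon. Finally, asymptotic periodicity fails at infinitely many $\la$ for every quadrilateral other than a parallelogram, and for almost every polygon with more sides.
\end{abstract}

\maketitle

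\section{Introduction and motivation}
\label{intro}

The \emph{outer billiard} about a convex $k$-gon $P\subset\Cc$ is defined as follows. From a point $z\notin P$ draw the supporting ray that leaves $P$ on its right\footnote{A reflection of the plane converts this convention into the opposite one.}. Unless $z$ lies on one of $k$ half-lines extending the sides, which form the \emph{singular set} $\SSS$, the ray touches $P$ at a single vertex $w$, and $z$ is reflected in $w$. Far from the table, the orbits follow the dilates of a centrally symmetric polygon $Q$. This fact underlies the boundedness theorems of \cite{GuSi,Ko,ViSh} and Culter's theorem that every polygon has periodic orbits \cite{TaCu}.

The \emph{dissipative outer billiard} with contraction rate $0<\la<1$ is the map
\[
T_\la(z)=w+\la(w-z).
\]
A point is \emph{non-singular} if its forward orbit never meets $\SSS$. The \emph{attractor} $\om(T_\la)$ is the union of the $\om$-limit sets of the non-singular points. As in \cite{DGG,Ga}, a periodic orbit is by definition disjoint from $\SSS$, hence attracting, and $T_\la$ is \emph{asymptotically periodic} if it has finitely many periodic orbits and every non-singular orbit converges to one of them.

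Del Magno, Gaiv\~ao and Gutkin \cite{DGG} proved that $T_\la$ is asymptotically periodic for every $\la$ when $P$ is a triangle or a parallelogram. They also showed that each periodic orbit appears at one value of $\la$ and exists from there up to $\la=1$. Jeong \cite{J1,J3} treated the square independently, and proved asymptotic periodicity for the regular hexagon as well. He showed that for a regular polygon the number of periodic points diverges as $\la\to1$ \cite{J3}. For a two-parameter family of quadrilaterals, each with one special value of $\la$, he found attractors that meet $\SSS$, among them Cantor sets \cite{J2}. Gaiv\~ao \cite{Ga} proved asymptotic periodicity for almost every pair $(P,\la)$. For a general polygon these works do not describe the bifurcations, and the bound they give for the diameter of the attractor is $O((1-\la)^{-1})$.

In this paper we ask how much of the picture in \cite{DGG} holds for an arbitrary table. Let $N(v)$ be the product of $|v|$ and the width of the narrowest strip parallel to $v$ that contains $P$. This is a norm, and $Q$ is its unit ball. For each direction of a side of $P$ take the longest side $e$ with that direction, and let $M$ be the sum of the numbers $N(e)$. With $|Q|$ denoting area, put
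\begin{equation}
\label{eq:Rla}
R_\la=\sqrt{\frac{M}{|Q|(1-\la)}}.
\end{equation}
Our results are the following.
\begin{enumerate}
\item For every polygon and every odd $m\ge3$ there is a threshold $\la_*\in[0,1]$ for the orbits of period $m$ that wind $(m-1)/2$ times around $P$. There are none for $\la\le\la_*$, and they exist for all but finitely many $\la>\la_*$. Tables with rotational symmetry have further types of orbits, with thresholds $\la_*<1$ and no exceptional values. All the periodic orbits of the triangle and the square are of these types (Theorem~\ref{th:threshold}).
\item For every polygon and every $\la$ close to $1$, the attractor lies in $(R_\la+C)Q$, has diameter at least $cR_\la$, and contains at least $cR_\la$ periodic orbits. Every orbit whose $\om$-limit set is not contained in $(1-\eta)R_\la Q$ converges to a periodic orbit. Here $c,C,\eta>0$ depend only on $P$ (Theorem~\ref{th:size}).
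\item The set $R_\la^{-1}\om(T_\la)$ converges to $Q$ as $\la\to1$ for regular polygons and for almost every polygon, but not for trapezoids (Theorem~\ref{th:shape}).
\item Among polygons with at most four sides, only triangles and parallelograms are asymptotically periodic for every $\la$. Almost no polygon with more sides has this property (Theorem~\ref{th:converse}).
\end{enumerate}

The proof of (1) adapts the method of sub- and supersolutions, known from the theory of monotone recurrences \cite{An}, to the itineraries of the billiard. It starts at $\la=1$ with a variational argument of the kind used for odd periods by Tabachnikov \cite{Ta}. The lower bounds in (2) and the attractors in (4) use Culter's itineraries \cite{TaCu}. The point $z_*$ that governs them is an instance of the barycenter in Jeong's stability criterion \cite{J3}. That criterion concerns one fixed orbit, whereas we need estimates that are uniform up to periods of order $R_\la$.

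Section~\ref{general} introduces the coordinates used throughout. Section~\ref{bifurcations} establishes the thresholds, and Section~\ref{regular} computes a sequence of them for each regular polygon. Section~\ref{size} deals with the size and shape of the attractor, and Section~\ref{degenerate} with the failure of asymptotic periodicity. Section~\ref{conclu} lists what we leave open. An algebraic lemma is proved in the Appendix.

\section{General results}
\label{general}

We place the centroid of $P$ at the origin, and write $\ve=1-\la$ and $[a,b]=\Im(a\bar b)$. Thus $[a,b]>0$ when the direction of $a$ is obtained from that of $b$ by a counterclockwise turn through an angle in $(0,\pi)$. Orientation preserving affine maps of the table conjugate the corresponding billiard maps.

\subsection{The polygon $Q$}
We have $N(v)=\max_{a,b\in P}[a-b,v]$, so $Q$ is the polar of $P-P$ turned through a right angle. If the sides of $P$ have $s$ different directions, then $Q$ has $2s$ vertices, which are parallel to the sides. We list them counterclockwise as $d_i$, $i\in\Zz$, with increasing arguments, so that $d_{i+s}=-d_i$ and $\arg d_{i+s}=\arg d_i+\pi$. Let $C_i$ be the closed cone spanned by $d_i$ and $d_{i+1}$.

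For $v$ interior to $C_i$, the function $[\,\cdot\,,v]$ has a single maximizer on $(-1)^jP$. This is a vertex $y_i^j$ that depends only on $i$ and the parity of $j$, and $y_{i+s}^{j+1}=-y_i^j$. Put
\[
a_i=y_i^0,\qquad D_i=y_i^0+y_i^1=a_i-a_{i+s}.
\]
On $C_i$ we have $N=[D_i,\cdot\,]$. Hence
\begin{equation}
\label{eq:alpha}
[D_i,d_i]=[D_i,d_{i+1}]=1,\qquad d_{i+1}-d_i=\al_iD_i,
\end{equation}
where $\al_i=[d_{i+1},d_i]>0$. Moreover,
\begin{equation}
\label{eq:kappa}
y_i^j-y_{i-1}^j=-\ka_i^jd_i,\qquad D_i-D_{i-1}=-\ka_id_i,
\end{equation}
where $\ka_i^j=\ka_{i+s}^{j+1}\ge0$ and $\ka_i=\ka_i^0+\ka_i^1>0$. The maximizer of $[\,\cdot\,,d_i]$ on $(-1)^jP$ is unique if $\ka_i^j=0$. Otherwise the maximizers form a side $e$ with $N(e)=\ka_i^j$. Let $\mu_i=\max(\ka_i^0,\ka_i^1)$. The sequences $\al_i,\ka_i,\mu_i$ have period $s$, and
\[
\sum_{i=1}^s\al_i=|Q|,\qquad \sum_{i=1}^s\mu_i=M\le\sum_{i=1}^s\ka_i=|P-P|.
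\]
The last equality holds because the $D_i$ are the vertices of $P-P$ and $\ka_i=[D_i,D_{i-1}]$.

\begin{defn}
The polygon $P$ is \emph{non-resonant} if $\al_1,\dots,\al_s$ are linearly independent over $\Qq$.
\end{defn}

By Lemma~\ref{le:generic}, almost every convex $k$-gon with $k\ge4$ is non-resonant.

\subsection{Tangent vectors}
Let $\angle(z)\in(0,\pi)$ be the angle subtended by $P$ at $z$. In the next lemma $\la=1$ is allowed.

\begin{lemma}
\label{le:orbit}
Let $y_j$ be a vertex of $(-1)^jP$, let $v_j\in\Cc$, and put $w_j=(-1)^jy_j$ and $z_j=(-1)^j(y_j-v_j)$. Then $(z_j)$ is a non-singular orbit with tangency points $w_j$ if and only if, for all $j$,
\begin{equation}
\label{eq:rec}
v_j=\la v_{j-1}+y_{j-1}+y_j
\end{equation}
and $y_j$ is the only maximizer of $[\,\cdot\,,v_j]$ on $(-1)^jP$. In that case the direction of $v_j$ is that of $v_{j-1}$ turned counterclockwise through $\angle(z_j)$.
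\end{lemma}

\begin{proof}
We have $v_j=(-1)^j(w_j-z_j)$, and \eqref{eq:rec} is the relation $z_j=w_{j-1}+\la(w_{j-1}-z_{j-1})$. The second condition says that $z_j\neq w_j$ and that $P\setminus\{w_j\}$ lies strictly to the right of the line from $z_j$ to $w_j$. Finally, $\la v_{j-1}=(-1)^j(w_{j-1}-z_j)$, and the ray from $z_j$ through $w_{j-1}$ is the supporting ray that has $P$ on its left.
\end{proof}

For an orbit we choose the arguments so that $\arg v_j-\arg v_{j-1}=\angle(z_j)$, and define its \emph{itinerary} $\iota$ by
\[
\arg d_{\iota(j)}\le\arg v_j<\arg d_{\iota(j)+1}.
\]
Then $\iota$ is non-decreasing and $y_j=y^j_{\iota(j)}$. We use the last formula to define $y_j$ for any non-decreasing integer sequence $\iota$. If $v$ solves \eqref{eq:rec} and $\iota(j-1)=\iota(j)=i$, then $v_j=\la v_{j-1}+D_i$, and so
\begin{equation}
\label{eq:run}
[v_j,d]=\la[v_{j-1},d]+1\qquad\text{for } d=d_i,\ d_{i+1}.
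\end{equation}
In particular the itinerary of an orbit is unbounded, since $[v_j,d_{i+1}]$ cannot remain negative.

\subsection{Crossings}
Let $\la<1$, let $\iota$ be non-decreasing and unbounded, and let $v$ solve \eqref{eq:rec}. Put $j_i=\min\{j:\iota(j)\ge i\}$ and $n_i=j_{i+1}-j_i\ge0$. For a forward orbit we consider only $i>\iota(0)$. Define $u_i\in\Cc$ and $r_i,\theta_i\in\Rr$ by
\[
u_i=v_{j_i}-y_{j_i}+y_i^{j_i}=r_id_i+\theta_iD_i,
\]
so that $\theta_i=[u_i,d_i]$ and $r_i=[D_i,u_i]$. Note that $u_i=v_{j_i}$ when $n_i\ge1$.

\begin{lemma}
\label{le:cross}
We have
\begin{align}
u_{i+1}&=\la^{n_i}u_i+\frac{1-\la^{n_i}}{\ve}D_i-\ka_{i+1}^{j_{i+1}}d_{i+1},\label{eq:u}\\
\theta_{i+1}&=\la^{n_i}(\theta_i-\al_ir_i)+\frac{1-\la^{n_i}}{\ve},\label{eq:theta}\\
r_{i+1}&=\la^{n_i}r_i+\ka_{i+1}\theta_{i+1}-\ka_{i+1}^{j_{i+1}}.\label{eq:r}
\end{align}
Moreover, the following holds.
\begin{enumerate}
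\item For an orbit and its itinerary, $0\le\theta_i<1$, and $N(v_j)=\la^{j-j_i}r_i$ when $\iota(j)=i$.
\item If $n_i\ge1$ and $0<\theta_i\le1$ for all $i\in\Zz$, then each $v_j$ is interior to $C_{\iota(j)}$, except that $v_{j_i-1}$ is a positive multiple of $d_i$ when $\theta_i=1$. In particular, if also $\theta_i<1$ for all $i$, then $v$ defines an orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation \eqref{eq:u} follows from \eqref{eq:rec} and \eqref{eq:kappa}, also when $n_i=0$. Taking brackets with $d_{i+1}$ and with $D_{i+1}=D_i-\ka_{i+1}d_{i+1}$ gives \eqref{eq:theta} and \eqref{eq:r}.

For (1), let $j=j_i$. Then $[v_{j-1},d_i]<0\le[v_j,d_i]$. Since $y_i^j$ maximizes $[\,\cdot\,,d_i]$, we get $\theta_i\ge[v_j,d_i]\ge0$. Since $y_{j-1}+y_i^j\in P-P$, we get
\[
\theta_i=\la[v_{j-1},d_i]+[y_{j-1}+y_i^j,d_i]<N(d_i)=1.
\]
The formula for $N(v_j)$ follows from $N=[D_i,\cdot\,]$ on $C_i$.

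For (2), we have $\theta_i=[v_{j_i},d_i]=\la[v_{j_i-1},d_i]+1$. Apply \eqref{eq:run} forwards with $d=d_i$ and backwards with $d=d_{i+1}$.
\end{proof}

\section{Bifurcations}
\label{bifurcations}

\begin{defn}
Let $m\ge1$ be an integer and $0<\De\le\pi$, with $(m,\De)\ne(1,\pi)$. Let $\rho$ be the unit complex number of argument $\De$. The pair $(m,\De)$ is a \emph{type} for $P$ if $(-1)^m\rho P=P$. An orbit has this type if
\[
z_{j+m}=(-1)^m\rho\,z_j\ \text{ for all } j,\qquad \angle(z_1)+\dots+\angle(z_m)=\De.
\]
\end{defn}

Such an orbit is periodic. For odd $m\ge3$, the pair $(m,\pi)$ is a type for every polygon, and the orbits of this type are those of period $m$ that wind $(m-1)/2$ times around $P$. In \cite{DGG}, the orbits of periods $3(2n-1)$ and $12n$ of the equilateral triangle have types $(2n-1,\pi/3)$ and $(4n,2\pi/3)$, and the orbit of period $4n$ of the square has type $(n,\pi/2)$.

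Fix a type. There is $1\le\nu\le s$ such that $d_{i+\nu}=\rho d_i$ and $y_{i+\nu}^{j+m}=\rho y_i^j$. A \emph{code} is a non-decreasing map $\iota\colon\Zz\to\Zz$ with $\iota(j+m)=\iota(j)+\nu$. Adding a multiple of $2s$ to a code does not change the sequence $y_j$, and up to such additions there are finitely many codes. For each code and each $0<\la\le1$, equation \eqref{eq:rec} has exactly one solution with $v_{j+m}=\rho v_j$, namely
\begin{equation}
\label{eq:green}
v_j=Gy_j+(1+\la)H\sum_{l=1}^{m-1}\la^{l-1}y_{j-l},
\end{equation}
where $H=(1-\la^m\bar\rho)^{-1}$ and $G=(1+\la^{m-1}\bar\rho)H$.

The hypothesis $\De\le\pi$ gives two sign conditions. First,
\begin{equation}
\label{eq:G}
\Im G=-|H|^2(\la^{m-1}+\la^m)\sin\De\le0,
\end{equation}
with strict inequality if $\De<\pi$. Second, if the direction of $d$ is that of $u$ turned counterclockwise through $\phi\in[0,\De]$, then
\begin{equation}
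\label{eq:H}
[d,Hu]=|d|\,|u|\,|H|^2\bigl(\sin\phi+\la^m\sin(\De-\phi)\bigr)\ge0.
\end{equation}

A code is a \emph{subsolution} at $\la$ if $[v_j,d_{\iota(j)}]\ge0$ for all $j$, and a \emph{supersolution} if $[v_j,d_{\iota(j)+1}]\le0$ for all $j$. It is a \emph{solution} if it is both, that is, if $v_j\in C_{\iota(j)}$ for all $j$. We call an index $j$ \emph{initial} if $\iota(j-1)<\iota(j)$, and \emph{final} if $\iota(j)<\iota(j+1)$. By \eqref{eq:run}, it is enough to check the subsolution inequalities at initial indices and the supersolution inequalities at final ones; the remaining inequalities are then strict. To \emph{raise} a code at a final index $j$ is to add $1$ to it on $j+m\Zz$. To \emph{lower} it at an initial index $j$ is to subtract $1$ there. Both operations produce codes.

\begin{lemma}
\label{le:compare}
Let $\iota\le\iota'$ be codes, and suppose $\iota'(j-1)\le i\le\iota(j)+1$. Then
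\[
[v'_j-v_j,d_i]\ge[G(y'_j-y_j),d_i].
\]
\end{lemma}

\begin{proof}
For $1\le l<m$, the vector $y_{j-l}-y'_{j-l}$ is a non-negative combination of the $d_n$ with $\iota(j-l)<n\le\iota'(j-l)$. These indices satisfy $i-\nu\le\iota(j-m)+1\le n\le i$. The claim follows from \eqref{eq:green} and \eqref{eq:H}.
\end{proof}

\begin{lemma}
\label{le:perron}
If there are a subsolution and a supersolution at $\la$, then there is a solution at $\la$.
\end{lemma}

\begin{proof}
Call them $\iota^-$ and $\iota^+$. Adding a multiple of $2s$, we may assume $\iota^-\le\iota^+$. Let $\iota$ be maximal among the finitely many subsolutions between them. Suppose that $[v_j,d_{i+1}]>0$ at a final index $j$, where $i=\iota(j)$. If $\iota^+(j)=i$, Lemma~\ref{le:compare} gives $[v_j^+,d_{i+1}]\ge[v_j,d_{i+1}]>0$, which is false. So the code $\iota'$ obtained by raising $\iota$ at $j$ satisfies $\iota'\le\iota^+$. By the same lemma, $[v'_n,d_{\iota(n)}]\ge[v_n,d_{\iota(n)}]$ for $n\notin j+m\Zz$, and
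\begin{equation}
\label{eq:raise}
[v'_j,d_{i+1}]\ge[v_j,d_{i+1}]-\ka_{i+1}^j|d_{i+1}|^2\Im G.
\end{equation}
By \eqref{eq:G}, $\iota'$ is a subsolution. This contradicts maximality.
\end{proof}

\begin{lemma}
\label{le:monotone}
A solution at $\la_0$ is a subsolution at every $\la<\la_0$ and a supersolution at every $\la>\la_0$. If its inequalities at $\la_0$ are all strict, so are the resulting inequalities at $\la$.
\end{lemma}

\begin{proof}
Let $v^0$ and $v$ be the vectors of the code at $\la_0$ and $\la$. Their difference $\xi=v-v^0$ satisfies $\xi_j=\la\xi_{j-1}+(\la-\la_0)v^0_{j-1}$. Hence, with $H$ evaluated at $\la$,
\begin{align*}
v_j&=v_j^0+(\la-\la_0)H\sum_{l=1}^{m}\la^{l-1}v^0_{j-l}\\
&=\frac{\la_0}{\la}v_j^0+(\la-\la_0)H\sum_{l=0}^{m-1}\la^{l-1}v^0_{j-l}.
\end{align*}
Let $i=\iota(j)$. If $j$ is initial, the vectors in the first sum lie in $C_{i-\nu}\cup\dots\cup C_{i-1}$. By \eqref{eq:H}, $[v_j,d_i]\ge[v_j^0,d_i]$ for $\la<\la_0$. If $j$ is final, the vectors in the second sum lie in $C_{i+1-\nu}\cup\dots\cup C_i$. So $[v_j,d_{i+1}]\le(\la_0/\la)[v_j^0,d_{i+1}]$ for $\la>\la_0$.
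\end{proof}

Suppose that a solution defines an orbit through Lemma~\ref{le:orbit}. Then the orbit has type $(m,\De)$. Indeed, choose $\arg v_j$ between $\arg d_{\iota(j)}$ and $\arg d_{\iota(j)+1}$. Since $0\le\iota(j)-\iota(j-1)\le s$, the difference $\arg v_j-\arg v_{j-1}$ lies in $(-\pi,2\pi)$. It therefore equals $\angle(z_j)$, and $m$ consecutive differences add up to $\De$. Conversely, the itinerary of an orbit of type $(m,\De)$ is a solution. Such an orbit persists under small changes of $\la$, because \eqref{eq:green} is continuous in $\la$ and uniqueness of the maximizer is an open condition.

\begin{lemma}
\label{le:one}
There is a solution at $\la=1$. If $\De<\pi$, there is one that defines an orbit.
\end{lemma}

\begin{proof}
Let $\la=1$. For any sequence with $y_{j+m}=\rho y_j$, define $v$ by \eqref{eq:green} and put $x_j=v_j-y_j$. By \eqref{eq:rec}, $x_{j+1}=v_j+y_j$. For two such sequences,
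\[
\sum_{j=1}^m[y_j,v'_j]=\frac14\sum_{j=1}^m\bigl([x_{j+1},x'_j]+[x'_{j+1},x_j]\bigr),
\]
which is symmetric in $y$ and $y'$. Let $\Phi=\sum_{j=1}^m[y_j,v_j]$. Adding $\rho^ne$ to $y_{j+nm}$ for every $n$ therefore changes $\Phi$ by
\begin{equation}
\label{eq:Phi}
2[e,v_j]-|e|^2\Im G.
\end{equation}

Start with any code. While it is not a solution, raise it at a final index with $[v_j,d_{\iota(j)+1}]>0$, or lower it at an initial index with $[v_j,d_{\iota(j)}]<0$. By \eqref{eq:kappa} and \eqref{eq:Phi}, each move either increases $\Phi$ or leaves $y$ unchanged. Since $\Phi$ takes finitely many values on codes, $y$ and $v$ are eventually constant. From then on, a move at $j$ across $d_i$ is possible only in the direction given by the sign of $[v_j,d_i]$. So the moves at $j$ never change direction, and there are at most $s$ of them because $d_{i+s}=-d_i$. The process thus stops at a solution.

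Starting from a code that maximizes $\Phi$, we obtain a solution that maximizes $\Phi$ among all codes. Let $\De<\pi$ and $i=\iota(j)$. If $[v_j,d_{i+1}]=0$, then $j$ is final, and $\ka_{i+1}^j=0$, since otherwise raising at $j$ would increase $\Phi$. Likewise $[v_j,d_i]=0$ implies $\ka_i^j=0$. If $v_j=0$, raising at $j$ therefore gives another maximizing solution with $v_j=0$. Repeating this gives $\ka_n^j=0$ for all $n>i$, which is absurd. So $v_j\neq0$, and $y_j$ is the only maximizer of $[\,\cdot\,,v_j]$.
\end{proof}

\begin{lemma}
\label{le:nonzero}
If a code is a solution at some $\la<1$, then none of the rational functions $\la\mapsto[v_j,d_i]$ vanishes identically.
\end{lemma}

\begin{proof}
For $\la<1$ we have $v_j=\sum_{l\ge0}\la^l(y_{j-l}+y_{j-l-1})$, and all our sequences are periodic. If $[v_j,d_i]$ vanishes identically, then all the $w_n$ lie on one line parallel to $d_i$, and $w_n-z_n=t_nd_i$ with $t_n$ real. At a value of $\la$ where the code is a solution, $w_n$ maximizes $t_n[\,\cdot\,,d_i]$ on $P$. Hence the non-zero $t_n$ have the same sign. Since $z_{n+1}-z_n=(1+\la)t_nd_i$ and $z$ is periodic, all $t_n$ vanish. So all the $w_n$ are equal to one vertex $w$.

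It follows that $(-1)^m\rho=1$, whence $m\ge3$ and $\iota(n+2)-\iota(n)\le s$. But $a_{\iota(n)}=w$ for all even $n$, whereas the indices $l$ with $a_l\ne w$ form blocks of more than $s$ consecutive integers, an exterior angle of $P$ being less than $\pi$. This is a contradiction.
\end{proof}

\begin{theorem}
\label{th:threshold}
Let $P$ be a convex polygon and $(m,\De)$ a type for $P$. There is a number $\la_*=\la_*(m,\De)\in[0,1]$ such that the following holds for $\la\in(0,1)$.
\begin{enumerate}
\item If $\la\le\la_*$, then $T_\la$ has no orbit of type $(m,\De)$.
\item For all but finitely many $\la>\la_*$, it has an orbit of this type.
\item If $\De<\pi$, then $\la_*<1$, and such an orbit exists for every $\la>\la_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\la_*$ be the infimum of the values in $(0,1]$ at which a solution exists. Since orbits persist, (1) follows. By Lemmas~\ref{le:monotone} and~\ref{le:one}, at each $\la\in(\la_*,1)$ there are a subsolution and a supersolution. Hence there is a solution. By Lemma~\ref{le:nonzero}, outside a finite set of values of $\la$ all the inequalities of all solutions are strict. This gives (2).

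Let $\De<\pi$. Then $\la_*<1$ by Lemma~\ref{le:one} and persistence. Given $\la\in(\la_*,1)$, apply Lemma~\ref{le:monotone} to strict solutions on both sides of $\la$. We get a strict subsolution $\iota^-$ and a strict supersolution $\iota^+$ at $\la$. Call a subsolution \emph{proper} if $[v_j,d_{\iota(j)}]>0$ whenever $\ka^j_{\iota(j)}>0$. Repeat the proof of Lemma~\ref{le:perron} with a maximal proper subsolution $\iota$, supposing only that $[v_j,d_{i+1}]\ge0$ at a final index. The strictness of $\iota^+$ still gives $\iota^+(j)>i$. The raised code is proper, by \eqref{eq:raise} and $\Im G<0$. This contradiction shows that $[v_j,d_{\iota(j)+1}]<0$ for all $j$. Since $\iota$ is proper, each $y_j$ is the only maximizer, and we have an orbit.
\end{proof}

\begin{remark}
Neither assertion in (3) extends to $\De=\pi$. The square has no orbit of odd period \cite{DGG}, so $\la_*(m,\pi)=1$ for odd $m$. Jeong \cite{J2} gives quadrilaterals whose orbits of period three degenerate at one isolated value above the threshold.
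\end{remark}

\section{Regular polygons}
\label{regular}

Let $P$ be a regular $k$-gon. Then $\al_i=\al$, $\ka_i=\ka$ and $\mu_i=\mu$ are constant. From $d_{i+1}-2d_i+d_{i-1}=-\al\ka d_i$ we get $\al\ka=4\sin^2(\pi/2s)$. For even $k$ we have $s=k/2$ and $\mu=\ka/2$. For odd $k$ we have $s=k$ and $\mu=\ka$. Thus
\[
c_k:=\al\mu=\begin{cases}2\sin^2(\pi/k)& \text{for even } k,\\ 4\sin^2(\pi/2k)& \text{for odd } k.\end{cases}
\]

\begin{proposition}
\label{pr:regular}
Let $m\ge1$, with $m$ odd if $k$ is odd. The map $T_\la$ has an orbit of type $(m,\pi/s)$ if and only if
\begin{equation}
\label{eq:poly}
(1-\la^m)^2<c_k\la^{m-1}(1-\la).
\end{equation}
\end{proposition}

\begin{proof}
Here $\nu=1$, so a code has $n_i=m$ for all $i$. By symmetry $\theta_i=\theta$, $r_i=r$ and $\ka_i^{j_i}=\ka'$ are constant. Eliminating $r$ from \eqref{eq:theta} and \eqref{eq:r} gives
\[
(1-\la^m)\theta+\frac{\al\la^m(\ka\theta-\ka')}{1-\la^m}=\frac{1-\la^m}{1-\la}.
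\]
The left side increases with $\theta$ and is non-positive at $\theta=0$. Hence $\theta>0$, and $\theta<1$ exactly when $(1-\la^m)^2<\al(\ka-\ka')\la^{m-1}(1-\la)$. We have $\ka-\ka'\le\mu$, with equality for a suitable parity of $j_0$. Now apply Lemma~\ref{le:cross}.
\end{proof}

Since $c_3=c_4=1$, for the triangle and the square \eqref{eq:poly} reads $\la^{2m}-\la^m-\la^{m-1}+1<0$. This recovers the first polynomial of \cite{DGG}, and explains the coincidence between the two tables that was noticed there.

\section{The size of the attractor}
\label{size}

Unless we say otherwise, the constants in this section depend only on $P$, and $\la$ is close to $1$.

\subsection{The outermost orbits}
Consider a non-singular orbit. It is bounded by \eqref{eq:rec}, and $N(z_j)=N(v_j)+O(1)$. We write \eqref{eq:theta} as
\begin{equation}
\label{eq:n}
\la^{-n_i}(1-\ve\theta_{i+1})=1+\ve(\al_ir_i-\theta_i).
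\end{equation}

\begin{proposition}
\label{pr:upper}
Every non-singular orbit satisfies $\limsup r_i\le R_\la+O(1)$.
\end{proposition}

\begin{proof}
Let $\phi_i(r)=r/(\la+\ve\al_ir)$, an increasing function of $r\ge0$. Let $\bar r_i$ be the positive part of $\limsup_n r_{i+ns}$. By \eqref{eq:r}, \eqref{eq:n} and Lemma~\ref{le:cross}(1),
\[
\bar r_{i+1}\le\bar r_i+\mu_{i+1},\qquad \bar r_{i+1}\le\phi_i(\bar r_i)+\mu_{i+1}.
\]
So the $\bar r_i$ differ from each other by at most $M$, and $\sum_{i=1}^s(\bar r_i-\phi_i(\bar r_i))\le M$.

With $x=\ve(\al_ir-1)$ we have $r-\phi_i(r)=rx/(1+x)$. For $r\ge1/\al_i$ this is increasing in $r$ and at least $r(x-x^2)$. Hence there is $K$ such that, for $R_\la\le r\le2R_\la$,
\[
\sum_{i=1}^s(r-\phi_i(r))\ge\ve r^2|Q|-K\ve r\ge M+\ve r\bigl((r-R_\la)|Q|-K\bigr).
\]
This exceeds $M$ at $r=R_\la+1+K/|Q|$. So the smallest $\bar r_i$ is less than this number.
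\end{proof}

Suppose now that $\om(z)\not\subset(1-\eta)R_\la Q$, where $\eta$ is small and $\sqrt\ve\le\eta$. Put $R=\limsup r_i$ and $t=\ve R^2$. Then $t|Q|=M+O(\eta)$. Discarding an initial part of the orbit and shifting the index $i$ by a multiple of $2s$, we may assume $r_i\le R+\eta$ for all $i\ge0$. Define
\[
g_i=(\mu_i-\ka_i^{j_i-1})+\ka_i(1-\theta_i),
\]
a sum of two non-negative terms. Whenever $r_l=R+O(1)$, expanding \eqref{eq:n} and \eqref{eq:r} gives
\begin{align}
n_l&=\al_lr_l+\theta_{l+1}-\theta_l-\al_l^2t/2+O(\sqrt\ve),\label{eq:napprox}\\
r_{l+1}&=r_l+\mu_{l+1}-\al_lt-g_{l+1}+O(\sqrt\ve).\label{eq:rapprox}
\end{align}
Let $X_l=(\theta_l,r_l)$, and let $A_l$ be the affine map defined by \eqref{eq:theta} and \eqref{eq:r}, so that $X_{l+1}=A_lX_l$. It depends only on $l\bmod s$, $n_l$ and $\ka_{l+1}^{j_{l+1}}$.

\begin{lemma}
\label{le:rigid}
There is $\sigma_0>0$ with the following property. If $\eta\le\sigma\le\sigma_0$, $p\ge3s$ and $r_p\ge R-\sigma$, then
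\begin{enumerate}
\item $g_l=O(\sigma)$ and $\theta_l=1+O(\sigma)$ for $p-3s<l\le p$;
\item $r_l-r_{l-s}=O(\sigma)$ for $p-s\le l\le p$;
\item $n_l=n_{l-s}$ and $\ka_{l+1}^{j_{l+1}}=\ka_{l+1-s}^{j_{l+1-s}}$, so that $A_l=A_{l-s}$, for $p-s\le l<p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:r}, $r_l=R+O(1)$ for $p-3s\le l\le p$. Summing \eqref{eq:rapprox} gives
\[
\sum_{l=p-3s+1}^pg_l=r_{p-3s}-r_p+3(M-t|Q|)+O(\eta)\le O(\sigma).
\]
This proves (1). Summing \eqref{eq:rapprox} over $s$ steps then gives (2). By \eqref{eq:napprox}, the integers $n_l-n_{l-s}$ in (3) are $O(\sigma)$, so they vanish if $\sigma_0$ is small. Likewise (1) forces $\ka_l^{j_l-1}=\mu_l$, that is, $\ka_l^{j_l}=\ka_l-\mu_l$.
\end{proof}

\begin{proposition}
\label{pr:shell}
There is $\eta>0$ such that, for $\la$ close to $1$, every non-singular orbit with $\om(z)\not\subset(1-\eta)R_\la Q$ converges to a periodic orbit of some type $(m,\pi)$. Only $O(R_\la)$ periodic orbits arise in this way.
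\end{proposition}

\begin{proof}
Take a large $i$ with $r_i\ge R-\eta$. Let $A=A_{i-1}\circ\dots\circ A_{i-s}$ and $m=n_{i-s}+\dots+n_{i-1}$. By \eqref{eq:u}, and because the basis $(d_l,D_l)$ changes sign after $s$ steps, the linear part of $A$ is multiplication by $-\la^m$. So the fixed point $X^*$ of $A$ lies between $X_{i-s}$ and $X_i$. Let $f_1(X)$ and $f_2(X)$ be the first coordinates of $X$ and of $A_{i-s}X$. Lemma~\ref{le:rigid} gives
\[
X^*=(1,R)+O(\eta),\qquad f_2(X^*)=1+O(\eta).
\]

We show that the equalities in Lemma~\ref{le:rigid}(3) propagate backwards. Suppose they hold for $p\le l<i$, where $p\equiv i \pmod s$ and $3s\le p\le i-s$. They do hold when $p=i-s$. Then
\[
X_p-X^*=-\la^m(X_{p-s}-X^*),\qquad A_p=A_{p-s}=A_{i-s}.
\]
The affine functions $f_1$ and $f_2$ are less than $1$ at both $X_p$ and $X_{p-s}$, and equal $1+O(\eta)$ at $X^*$. So each of them changes by $O(\eta)$ between $X^*$ and $X_p$. Their linear parts are $\theta$ and $\la^{n_p}(\theta-\al_pr)$, with $\la^{n_p}$ close to $1$. Hence $r_p\ge R-K\eta$, where $K\ge1$ depends only on $P$. If $K\eta\le\sigma_0$, Lemma~\ref{le:rigid} extends the equalities to $p-s\le l<i$. By induction they hold for $3s\le l<i$. As $i$ is arbitrarily large, they hold for all $l\ge3s$.

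Thus $j_{l+s}=j_l+m$ and $\ka_l^{j_l}=\ka_{l+s}^{j_l+m}=\ka_l^{j_l+m-1}$ for all large $l$. If $m$ is even, this gives $\ka_l^0=\ka_l^1$ for all $l$, so $P=-P$. In either case $(m,\pi)$ is a type, and the itinerary eventually agrees with a code. Let $v^*$ be the vectors of this code. For large $j$ we have $v_j=v_j^*+\la^j\xi$ with $\xi$ fixed. The set of vectors for which $y_j$ is the only maximizer is convex. It contains $v_j$ and $-v_{j+m}=v_j^*-\la^{j+m}\xi$, and so it contains $v_j^*$. Hence $v^*$ defines a periodic orbit, which attracts $z$. The same convexity argument gives $v_j^*\in C_{\iota(j)}$, so this orbit has type $(m,\pi)$.

The orbit is determined by $s$ integers $n_l=\al_lR+O(1)$ and the parity of one $j_l$. Since $R\le R_\la+O(1)$, there are $O(R_\la)$ possibilities.
\end{proof}

\subsection{Construction of periodic orbits}
Define
\begin{gather*}
z_*=\frac1{2|Q|}\sum_{l=1}^{2s}\al_la_l,\qquad h_i=[a_i-z_*,d_i],\\
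\gamma_i=\frac14\sum_{l=1}^s(\al_{l-1}+\al_l)\,\bigl|[d_i,d_l]\bigr|>0.
\end{gather*}
The point $z_*$ is interior to $P$, so $0<h_i<1$. Also $h_i+h_{i+s}=1$. For $t\in\Rr$ and a real sequence $\de$ of period $s$, put
\[
F_l=\de_lD_l-\frac{t\al_l}2(d_l+d_{l+1})
\]
and
\[
L_i(t,\de)=\frac12\sum_{l=i-s}^{i-1}[F_l,d_i]=t\gamma_i+\frac12\sum_{l=i-s}^{i-1}\de_l[D_l,d_i].
\]
The sequence $L_i$ has period $s$.

\begin{lemma}
\label{le:onto}
Given a real sequence $\ell_i$ of period $s$, let $t=|Q|^{-1}\sum_{i=1}^s\ka_i\ell_i$. There is $\de$ such that $L_i(t,\de)=\ell_i$ for all $i$.
\end{lemma}

\begin{proof}
By the choice of $t$, any solution of $x_{i+1}=x_i-\al_it+\ka_{i+1}\ell_{i+1}$ has period $s$. Put $\de_i=\ell_{i+1}-\ell_i+\al_ix_i-\al_i^2t/2$ and $W_i=x_id_i+\ell_iD_i$. By \eqref{eq:alpha} and \eqref{eq:kappa}, $W_{i+1}-W_i=F_i$. Since $W_{i-s}=-W_i$, we get $L_i=[W_i,d_i]=\ell_i$.
\end{proof}

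Fix $K>0$. Let $R$ be large, $0<t\le K$ and $\la=1-t/R^2$. Let $n_i=\al_iR+\de_i$ be integers, of period $s$ in $i$, with $|\de_i|\le K$, and put $m=n_1+\dots+n_s$. Choose integers $j_i$ with $j_{i+1}=j_i+n_i$, and let $\iota(j)=i$ for $j_i\le j<j_{i+1}$. Then $y_j$ has period $2m$. Let $v$ be the solution of \eqref{eq:rec} with the same period.

\begin{lemma}
\label{le:construct}
With constants depending only on $P$ and $K$:
\begin{enumerate}
\item if all $j_i$ are even, then $\theta_i=h_i+L_i(t,\de)+O(1/R)$;
\item if $m$ is odd, then $\theta_i=\beta_i+L_i(t,\de)+O(1/R)$, where $\beta_i$ has period $s$, depends only on the parities of the $j_l$, and satisfies $\sum_{i=1}^s\ka_i\beta_i=\sum_{i=1}^s\ka_i^{j_i}$.
\end{enumerate}
In both cases the set $\{z_j\}$ is at Hausdorff distance $O(1)$ from $R\,\partial Q$.
\end{lemma}

\begin{proof}
Let $V_i=u_i-Rd_i$, so that $\theta_i=[V_i,d_i]$. By \eqref{eq:u},
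\[
V_{i+1}=\la^{n_i}V_i+\tilde F_i-\ka_{i+1}^{j_{i+1}}d_{i+1},\qquad
\tilde F_i=\la^{n_i}Rd_i+\frac{1-\la^{n_i}}\ve D_i-Rd_{i+1}.
\]
We have $\la^{n_i}R=R-\al_it+O(1/R)$ and $(1-\la^{n_i})/\ve=n_i-\al_i^2t/2+O(1/R)$. So $\tilde F_i=F_i+O(1/R)$ by \eqref{eq:alpha}. Write $V=V'+V''$, where $V'$ and $V''$ are the periodic solutions for the two inhomogeneous terms. Since $\tilde F_{i+s}=-\tilde F_i$,
\[
V'_i=\frac1{1+\la^m}\sum_{l=i-s}^{i-1}\la^{j_i-j_{l+1}}\tilde F_l=\frac12\sum_{l=i-s}^{i-1}F_l+O(1/R).
\]

In case (1) the second term is $a_{i+1}-a_i$. Thus $V''_i=a_i-b_i$, where $b_{i+1}=\la^{n_i}b_i+(1-\la^{n_i})a_i$. The periodic solution of this recursion is
\[
b_i=\sum_{l=i-2s}^{i-1}\la^{j_i-j_{l+1}}\frac{1-\la^{n_l}}{1-\la^{2m}}\,a_l=z_*+O(1/R).
\]

In case (2) the second term also changes sign after $s$ steps. The formula used for $V'$ gives $[V''_i,d_i]=\beta_i+O(1/R)$ with
\[
\beta_i=\frac12\sum_{l=i-s+1}^{i}\ka_l^{j_l}[d_i,d_l].
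\]
The identity for $\sum\ka_i\beta_i$ follows from $\sum_{i=l}^{l+s-1}\ka_id_i=2D_{l-1}$ and $[D_{l-1},d_l]=1$.

In both cases $v_{j_i}=Rd_i+O(1)$. For $j_i\le j<j_{i+1}$ the point $v_j$ moves monotonically along a line, and all steps $v_{j+1}-v_j$ are bounded. Since $z_j=(-1)^{j+1}v_j+O(1)$ and $Q=-Q$, the last claim follows.
\end{proof}

To find suitable integers $n_i$ we use the Kronecker--Bohr theorem for the flow $R\mapsto(\al_1R,\dots,\al_sR)$ on the torus $(\Rr/2\Zz)^s$. For any neighborhood of a point in the closure of this trajectory, the times $R$ spent in the neighborhood meet every interval of some fixed length. The closure always contains $0$, and it is the whole torus if $P$ is non-resonant.

\begin{theorem}
\label{th:size}
For every convex polygon there are $c,C,\eta>0$ such that the following holds for every $\la$ sufficiently close to $1$.
\begin{enumerate}
\item $\om(T_\la)\subset(R_\la+C)Q$.
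\item $T_\la$ has at least $cR_\la$ periodic orbits, and every point of $cR_\la Q$ is within distance $C$ of a periodic point.
\item Every non-singular orbit whose $\om$-limit set is not contained in $(1-\eta)R_\la Q$ converges to one of at most $CR_\la$ periodic orbits.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (1) and (3) follow from Propositions~\ref{pr:upper} and~\ref{pr:shell}. For (2), choose $\tau>0$ so that $0<h_i+L_i(t,\de)<1$ for all $i$ whenever $0\le t\le\tau$ and $\max|\de_l|\le\tau$. The values of $R$ for which every $\al_iR$ is within $\tau$ of an even integer meet every interval of some fixed length. Take such an $R$ between a large constant and $\sqrt{\tau/\ve}$. By Lemmas~\ref{le:construct}(1) and~\ref{le:cross}(2), there is a periodic orbit at Hausdorff distance $O(1)$ from $R\,\partial Q$. Both claims in (2) follow.
\end{proof}

\subsection{The limit shape}
We now show that the constant in \eqref{eq:Rla} is sharp. By a trapezoid we mean a quadrilateral with exactly one pair of parallel sides.

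\begin{theorem}
\label{th:shape}
If $P$ is non-resonant or is an affine image of a regular polygon, then
\[
R_\la^{-1}\om(T_\la)\longrightarrow Q\qquad\text{as }\la\to1
\]
in the Hausdorff distance. If $P$ is a trapezoid, there is $\eta>0$ such that $\om(T_\la)\subset(1-\eta)R_\la Q$ for all $\la$ close to $1$.
\end{theorem}

\begin{proof}
The polygon $R_\la Q$ transforms by the linear part of any affine change of $P$. By Theorem~\ref{th:size}(1), the first claim follows if, for each $0<t<M/|Q|$ and all $\la$ close to $1$, we find a periodic orbit at bounded Hausdorff distance from $\sqrt{t/\ve}\,\partial Q$.

Let $P$ be regular, so that $\al^2t<c_k$. Take an odd $m=\al\sqrt{t/\ve}+O(1)$. Since $1-\la^m\le m\ve$ and $\la^{m-1}\to1$, inequality \eqref{eq:poly} holds for $\la$ close to $1$. By \eqref{eq:n}, the resulting orbit has $r_i=m/\al+O(1)$. As at the end of the proof of Lemma~\ref{le:construct}, it has the required position.

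Let $P$ be non-resonant. Prescribe the parities of $j_1,\dots,j_s$ so that $\ka_i^{j_i-1}=\mu_i$, and let $j_{i+s}$ and $j_i$ have opposite parities. This prescribes the parities of the $n_i$, with period $s$, and makes $m$ odd. Define $\theta\in(0,1)$ by
\[
(1-\theta)\sum_{i=1}^s\ka_i=M-t|Q|.
\]
Then $\sum_{i=1}^s\ka_i(\theta-\beta_i)=t|Q|$. By Lemma~\ref{le:onto} there is $\de$ with $\beta_i+L_i(t,\de)=\theta$ for all $i$. Fix a small tolerance. Within a bounded distance of $\sqrt{t/\ve}$ there is $R$ such that each $\al_iR+\de_i$ is within this tolerance of an integer $n_i$ of the prescribed parity. As $\ve R^2\to t$, Lemma~\ref{le:construct}(2) gives $0<\theta_i<1$ for $\la$ close to $1$. This is the required orbit.

Finally, a trapezoid is affinely equivalent to one with vertices $(0,0)$, $(1,0)$, $(1-p,1)$, $(0,1)$, where $0<p<1$. Then $d_1,d_2,d_3$ are $(1,0),(0,1),(-p,1)$. We have $\al_0=\al_1=1$, $\al_2=p$ and $\mu_1=\mu_2=\mu_3=1$. If the claim were false, Lemma~\ref{le:rigid} would apply with $\sigma=\eta$ along a sequence with $\eta\to0$ and $\la\to1$. Choose $l\equiv1\pmod3$ such that $l-1,l,l+1$ lie in the range of part (1) of that lemma. By \eqref{eq:napprox} and \eqref{eq:rapprox},
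\[
n_l-n_{l-1}=r_l-r_{l-1}+o(1)=1-\frac3{2+p}+o(1).
\]
The limit lies in $(-1/2,0)$, so it is not an integer. This is a contradiction.
\end{proof}

\begin{corollary}
For every convex polygon, as $m\to\infty$ through odd integers,
\[
\limsup m^2\bigl(1-\la_*(m,\pi)\bigr)\le M|Q|\le\pi^2.
\]
The first inequality is an equality if $P$ is non-resonant.
\end{corollary}

\begin{proof}
By \eqref{eq:n}, $n_i\le1+\al_ir_i$. So for $\la$ close to $1$ an orbit of type $(m,\pi)$ has $m\le|Q|R_\la+O(1)$, by Proposition~\ref{pr:upper}. With Theorem~\ref{th:threshold}(2), this gives the first inequality. The second is the Blaschke--Santal\'o inequality $|P-P|\,|Q|\le\pi^2$. For non-resonant $P$, the orbits constructed above have $\ve m^2\to t|Q|^2$, with $t$ arbitrarily close to $M/|Q|$.
\end{proof}

\section{Degenerate attractors}
\label{degenerate}

At a bifurcation of the triangle or the square, the periodic orbit touches $\SSS$ from several directions at once, and for this reason it attracts nothing \cite{DGG}. We now show that this depends on the symmetry of those tables. We say that $T_\la$ has a \emph{degenerate attractor} if there is a non-empty open set of non-singular points whose common $\om$-limit set is finite and meets $\SSS$. Such a map is not asymptotically periodic.

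\begin{proposition}
\label{pr:degenerate}
Let $t_0>0$, and let $\de$ be arbitrary if $P$ is non-resonant and zero otherwise. Suppose that $0\le L_i(t_0,\de)\le h_i$ for all $i$, and that the set $I$ of indices with $L_i(t_0,\de)=h_i$ is non-empty. Suppose also that $\ka_i^0>0$ for $i\in I$, and that the vectors $d_i$, $i\in I$, lie in an open half-plane bounded by a line through $0$. Then $T_\la$ has a degenerate attractor for a sequence of values of $\la$ tending to $1$.
\end{proposition}

\begin{proof}
There are arbitrarily large $R$ and even integers $n_i$ with $n_i-\al_iR$ arbitrarily close to $\de_i$. Take all $j_i$ even and $\la=1-t/R^2$. By Lemma~\ref{le:construct}(1),
\[
\theta_{i+s}=1-h_i+L_i(t_0,\de)+(t-t_0)\gamma_i+o(1),
\]
uniformly for $t$ near $t_0$. Fix a small $\tau>0$, and then choose $R$ and $n_i$ so that the error is small enough. On the interval $|t-t_0|\le\tau$, all the $\theta_{i+s}$ are positive, and those with $i\notin I$ are less than $1$. Those with $i\in I$ are less than $1$ at the left endpoint and greater than $1$ at the right endpoint. By continuity, $\max_i\theta_i=1$ for some $t$ in this interval.

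For this $t$, Lemma~\ref{le:cross}(2) shows that $v_j$ is interior to $C_{\iota(j)}$, except at the times $j=j_{i+s}-1$ with $\theta_{i+s}=1$. At those times $i\in I$, and $v_j$ is a large positive multiple of $d_{i+s}$. Since $\ka_{i+s}^j=\ka_i^0>0$, the point $z_j$ belongs to $\SSS$.

The small vectors $\xi$ with $[\xi,d_{i+s}]<0$ for all $i\in I$ form a non-empty open set. For each of them, $v_j+\la^j\xi$ solves \eqref{eq:rec} and is interior to $C_{\iota(j)}$ for every $j\ge0$. By Lemma~\ref{le:orbit}, it defines a non-singular orbit. Its $\om$-limit set is the finite set $\{z_j\}$.
\end{proof}

Each index $i$ modulo $2s$ corresponds to a supporting line of $P$, the one on which $[\,\cdot\,,d_i]$ is maximal. The number $h_i$ is the distance from $z_*$ to this line divided by the width of $P$ across it. The line contains a side exactly when $\ka_i^0>0$.

\begin{lemma}
\label{le:quad}
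Let $P$ be a quadrilateral that is not a parallelogram. The supporting lines that minimize $h_i/\gamma_i$ are those of one side or of two adjacent sides.
\end{lemma}

\begin{proof}
The statement is affinely invariant. Choose a vertex that spans with its two neighbors a triangle of largest area, and send these three points to $(0,0)$, $(1,0)$, $(0,1)$. Both coordinates of the fourth vertex are then at most $1$, so
\[
P=\{x\ge0,\ y\ge0,\ x+py\le1,\ qx+y\le1\}
\]
with $0\le p,q<1$ and $(p,q)\neq(0,0)$. The fourth vertex is $w=(1-p,1-q)/(1-pq)$. Each of the forms $y$, $x$, $x+py$, $qx+y$ has range $[0,1]$ on $P$. Hence
\begin{gather*}
d_1=(1,0),\quad d_2=(0,1),\quad d_3=(-p,1),\quad d_4=(-1,q),\\
(\al_1,\al_2,\al_3,\al_4)=(1,\,p,\,1-pq,\,q).
\end{gather*}
If $p$ or $q$ vanishes, one direction is listed twice, which does not affect the formulas for $z_*$ and $\gamma_i$. The sums $a_i+a_{i+s}$ are $(1,1)$, $(1,0)$, $w$ and $(0,1)$. So $z_*=(1,1)/|Q|$, where $|Q|=2+p+q-pq$. The values of $|Q|h$ on the supporting lines are
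\[
\begin{array}{c|cccc}
 & y & x & x+py & qx+y\\ \hline
\text{form}=0 & 1 & 1 & 1+p & 1+q\\
\text{form}=1 & |Q|-1 & |Q|-1 & 1+q(1-p) & 1+p(1-q)
\end{array}
\]
Next,
\begin{align*}
4\gamma_2&=(1+q)+p(1+p-pq)+(1+q-pq),\\
4\gamma_3&=(1+q)+p(1+p)+(1-pq)(1+q-pq).
\end{align*}
Exchanging $p$ and $q$ turns $\gamma_2,\gamma_3$ into $\gamma_1,\gamma_4$. Thus
\[
4(\gamma_2-\gamma_3)=pq(1-p)(1+q)\ge0,
\]
and similarly $\gamma_1\ge\gamma_4$.

If $p,q>0$, then $h$ is minimal only on the sides $x=0$ and $y=0$, and $\gamma$ is maximal on at least one of them. So the minimizers of $h/\gamma$ are among these two sides. If $q=0<p$, then $4\gamma_1=2+2p$ exceeds $4\gamma_2=4\gamma_3=2+p+p^2$, and the only minimizer is the side $y=0$. The case $p=0<q$ is symmetric.
\end{proof}

\begin{theorem}
\label{th:converse}
Suppose that $P$ is a quadrilateral other than a parallelogram, or that $P$ is non-resonant and not centrally symmetric. Then $T_\la$ has a degenerate attractor, and so is not asymptotically periodic, for a sequence of values of $\la$ tending to $1$. In particular, this holds for almost every convex $k$-gon, for each $k\ge4$.
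\end{theorem}

\begin{proof}
For a quadrilateral, apply Proposition~\ref{pr:degenerate} with $\de=0$ and $t_0=\min_ih_i/\gamma_i$. Its hypotheses hold by Lemma~\ref{le:quad}.

In the second case, $P$ is the intersection of the half-planes $[z-z_*,d_i]\le h_i$ with $\ka_i^0>0$. The maximum of $[z-z_*,d_i]$ on $2z_*-P$ is $1-h_i$. If all these $h_i$ were at least $1/2$, we would have $2z_*-P\subset P$, and $P$ would be centrally symmetric. So there is $i$ with $\ka_i^0>0$ and $h_i<1/2$. By Lemma~\ref{le:onto} there are $t_0>0$ and $\de$ such that $L_l(t_0,\de)$ equals $h_i$ for $l\equiv i\pmod s$ and vanishes otherwise. Since $h_i<h_{i+s}$, Proposition~\ref{pr:degenerate} applies with $I=i+2s\Zz$. The last claim follows from Lemma~\ref{le:generic}.
\end{proof}

Together with the theorem of \cite{DGG} quoted in Section~\ref{intro}, this gives a complete answer for $k\le4$.

\begin{corollary}
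\label{co:class}
Let $P$ be a convex polygon with at most four sides. Then $T_\la$ is asymptotically periodic for every $\la\in(0,1)$ if and only if $P$ is a triangle or a parallelogram.
\end{corollary}

\section{Concluding remarks}
\label{conclu}

We have not extended Corollary~\ref{co:class} to all polygons. The natural guess is that the affinely regular hexagons are the only further tables that are asymptotically periodic for every $\la$. Our criterion gives no information on regular polygons, where all the ratios $h_i/\gamma_i$ belonging to sides coincide. Note also that the attractors in Theorem~\ref{th:converse} are finite sets; they are degenerate periodic orbits in the terminology of \cite{DGG,J2}. We do not know whether almost every polygon has a Cantor attractor for some $\la$.

By Theorem~\ref{th:size}, the diameter of $\sqrt{1-\la}\,\om(T_\la)$ stays between two positive constants for every polygon. We do not know whether this set always converges. The trapezoids show that the scale of a limit cannot always be the one given by \eqref{eq:Rla}.

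\appendix
\section{}

\begin{lemma}
\label{le:generic}
For $k\ge4$, Lebesgue almost every convex $k$-gon is non-resonant.
\end{lemma}

\begin{proof}
Polygons with parallel sides form a null set. Near any other polygon we have $s=k$, and the labels of the vertices $a_i$ are constant. Put $e_i=D_{i-1}-D_i=\ka_id_i$. Then
\[
\ka_i=[D_i,e_i]=[D_{i-1},e_i],\qquad \al_i=\frac{[e_{i+1},e_i]}{\ka_i\ka_{i+1}}.
\]
These formulas extend $\al_1,\dots,\al_k$ to rational functions of the vertices on $\Rr^{2k}$. It suffices to show that they are linearly independent, for then each non-trivial rational relation holds only on a null set.

The vectors $D_{i-1},D_i,e_i$ are the sides of a triangle $\Theta_i$ whose vertices are vertices of $P$, and $\ka_i$ is twice its signed area. The $k$ segments $a_ia_{i+k}$ are distinct. So $\Theta_i=\Theta_l$ with $l\not\equiv i$ forces $l\equiv i\pm1\pmod k$. If $\Theta_i=\Theta_{i+1}$, then $D_{i-1},D_i,D_{i+1}$ are the three sides of a triangle, which gives a linear relation among them, with non-zero coefficients, as functions of the vertices. Now $D_1,\dots,D_k$ span a space of such functions of dimension $k-1$, because the $\pm e_i$ are the sides of $P$. So they satisfy only one relation, up to a factor. Since $k\ge4$, the equality $\Theta_i=\Theta_{i+1}$ holds for at most one $i$ modulo $k$. After shifting indices, we may assume that each of $\Theta_2,\dots,\Theta_{k-1}$ occurs only once in the list $\Theta_1,\dots,\Theta_k$.

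Suppose $\sum_{l=1}^kc_l\al_l=0$ identically, and let $2\le i\le k-1$. Multiply by $\ka_i$, and evaluate at a configuration where the vertices of $\Theta_i$ are distinct and collinear, and no other three vertices are collinear. There $D_i=xe_i$ and $D_{i-1}=(x+1)e_i$, where $x\ne0,-1$ is arbitrary. Only two terms survive:
\[
0=c_{i-1}\frac{[e_i,e_{i-1}]}{[D_{i-1},e_{i-1}]}+c_i\frac{[e_{i+1},e_i]}{[D_i,e_{i+1}]}=\frac{c_{i-1}}{x+1}-\frac{c_i}{x}.
\]
Hence $c_{i-1}=c_i=0$. Thus $c_1=\dots=c_{k-1}=0$, and then $c_k=0$.
\end{proof}

\end{document}
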